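# Which tight spans force regularity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann proved that a subdivision whose tight span is a simplex, a *k-split*, is regular and gives a facet of the secondary polytope. We determine exactly which simplicial tight spans have these properties. Regularity is forced if and only if every vertex link has first Betti number zero. A facet is forced if and only if the links are also connected. We also determine which tight spans force regularity among those of planar subdivisions, among 3-polytopes, and among those with k vertices and a face of dimension k−2.

## 1. Introduction

A *subdivision* Σ of a d-polytope P ⊂ ℝ^d is a finite polytopal complex with union P. Its d-dimensional faces C₁,…,C_k are its *cells*, and we assume k ≥ 2. A face is *interior* if it meets int P. Interior faces of codimension 1 and 2 are *walls* and *ridges*.

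A *lift* is a convex function on P whose maximal domains of affine linearity are the cells. We call Σ *regular* if it has a lift. We call it *extremal* if it has a lift that is unique up to positive scaling and addition of affine functions. We use the same terms for fans.

A subdivision of a point configuration A is regular exactly when the underlying geometric subdivision is, since unused points can be raised. It gives a facet of the secondary polytope exactly when it is extremal and each cell includes all points of A that lie in it.

The *tight span* T of Σ is the complex dual to the interior faces. We identify it with the poset of interior faces under reverse inclusion. Throughout, T is the tight span of at least one subdivision.

We say that T **forces regularity** if every subdivision with tight span isomorphic to T, in any dimension, is regular. It **forces a facet** if every such subdivision is extremal.

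### Previous results

The main theorem of Herrmann [H] says that a simplex forces a facet. Equivalently, a subdivision with k cells and an interior face of codimension k−1 is extremal. The case k = 2 is in [HJ]. Herrmann also notes that subdivisions with at most three cells are regular, and that this fails for four.

Schröter [S] classified the k-splits of hypersimplices. Casabella, Joswig and Kastner [CJK] showed that a subdivision with complete dual graph is coarsest; this gives no information on regularity.

Earlier, Davis [Da] and Aurenhammer [A] proved that simple partitions of the whole of ℝ^d into pointed polyhedra are regular for d ≥ 3. Rybnikov [R] gave further sufficient conditions for lifting cell complexes. The Davis–Aurenhammer theorem fails for subdivisions of a polytope (Example 10).

### New results

The *link* L_i is the poset of interior faces properly contained in C_i. For simplicial T it is the usual vertex link. Posets carry the topology of their order complexes, and cohomology has real coefficients. Put

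β(T) = ∑_i b₁(L_i),  γ(T) = 1 + ∑_i (b₀(L_i) − 1).

**Theorem 1.** Let Σ have a simplicial tight span T.

1. There is a class o(Σ), in a vector space of dimension β(T), that vanishes if and only if Σ is regular. In that case the lifts modulo affine functions form an open orthant of dimension γ(T).
2. If Σ is regular, every sufficiently small class equals o(Σ′) for a subdivision Σ′ with the same dimension and the same tight span.
3. T forces regularity if and only if H¹(L_i) = 0 for all i. It forces a facet if and only if, in addition, all L_i are connected.

Herrmann's theorem is the case of a simplex. It supplies one type of facet for each k, whereas Theorem 1 supplies doubly exponentially many (Example 9).

The next three theorems do not assume that T is simplicial.

**Theorem 2.** The tight span T of a subdivision of a polygon forces regularity if and only if β(T) = 0, that is, every cell meets the boundary. It forces a facet if and only if, in addition, T is simplicial and γ(T) = 1.

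A triangle in a 3-connected plane graph is *separating* if it has vertices on both sides. Cutting along all such triangles gives the *pieces* of the graph. They are 3-connected and have no separating triangles. We count K₄ as a wheel.

**Theorem 3.** A 3-polytope, viewed as a tight span, forces regularity if and only if every piece of its dual graph is a wheel. It forces a facet if and only if it is a pyramid.

The last theorem settles the codimension just below Herrmann's.

**Theorem 4.** Let Σ have k ≥ 3 cells and an interior face F of codimension k−2. Its tight span T fails to force regularity in exactly two cases:

1. k = 5 and T is the triangular bipyramid.
2. Some cell does not contain F (which makes T simplicial), and the link of that cell has a cut vertex.

To my knowledge these four classifications are new. Two ingredients are classical.

- The gluing of local weights in Section 3 goes back to Voronoi's canonical scalings and to [Da, A, R]. A topological version for parallelohedra appears in [GGM].
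- The twisting obstruction in Lemma 5 is that of the "mother of all examples" [DRS] and of Edelsbrunner's acyclicity theorem [E].

The main new work is in the converse directions. For every tight span that violates a criterion, we construct a non-regular subdivision.

## 2. Preliminaries

For each wall C_i ∩ C_j choose an affine function ℓ_ij = −ℓ_ji that vanishes on it and is positive on int C_i. A *weight* assigns a number ω_ij = ω_ji to each wall. It is *balanced* at a ridge if ∑ ω_ij ℓ_ij = 0, where the sum follows the cyclic sequence of cells around the ridge. It is *balanced* if this holds at all ridges. The following lemma is standard, and it also applies to fans.

**Lemma 5.** Lifts modulo affine functions correspond bijectively to positive balanced weights. Moreover, suppose that a closed walk through adjacent cells and a point x satisfy ℓ_ij(x) > 0 at every step i → j. Then Σ is not regular.

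*Proof.* A lift with affine pieces f_i satisfies f_i − f_j = ω_ij ℓ_ij with ω_ij > 0. These differences sum to zero along every closed walk. This gives balance and the last assertion.

Conversely, let ω be positive and balanced. The complement in int P of the faces of codimension at least 3 is simply connected. So ∑ ω_ij ℓ_ij vanishes along every closed walk, and the equations f_i − f_j = ω_ij ℓ_ij can be solved.

The cells around any interior face are connected through walls containing it. Hence the f_i define a continuous function. It is strictly convex across each wall, so it is convex on generic segments, and therefore convex. ∎

For an interior face F of codimension c, the faces containing F define a complete pointed *local fan* N_F in ℝ^c.

**Lemma 6.** Let N be a complete pointed fan in ℝ^c, with c ≥ 1.

(a) N has at least c+1 maximal cones. Every cone is the intersection of the maximal cones containing it.

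(b) If some ray lies in all maximal cones but one, then N is extremal.

(c) If N has exactly c+1 maximal cones, it is extremal and is the normal fan of a simplex.

*Proof.* (a) A maximal cone has at least c facets, each shared with a different neighbour. No ray r lies in all maximal cones, since one of them contains −r. Applying this to local fans gives the second assertion.

(b) Let the ray be spanned by r, and let C be the exceptional cone. By (a), C contains every other ray. So the other maximal cones are E + ℝ₊r, where E runs over the facets of C.

Let n_E be the linear form with n_E(E) = 0 and n_E(r) = 1. It is nonpositive on C. Hence max(0, max_E n_E) equals 0 on C and n_E on E + ℝ₊r, so it is a lift. Any lift vanishing on C is determined by its value at r.

(c) By (a), each ray lies in exactly c maximal cones, so (b) applies. Thus N is the normal fan of a c-polytope with c+1 vertices. ∎

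By (a), an interior face F is determined by σ(F) = {i : F ⊂ C_i}. By (c), T is simplicial exactly when |σ(F)| = codim F + 1 for all F. We then identify T with the simplicial complex of the sets σ(F).

Let T⁺ be the poset obtained from T by removing the cells C_i.

**Lemma 7.** T is contractible, b₀(T⁺) = γ(T), and b₁(T⁺) = β(T).

*Proof.* In the barycentric subdivision of Σ, the order complex of T and the boundary ∂P are induced subcomplexes on complementary vertex sets. So int P deformation retracts onto T.

We obtain T from T⁺ by attaching a cone over each L_i. Therefore

H̃^j(T⁺) ≅ H^{j+1}(T,T⁺) ≅ ⊕_i H̃^j(L_i). ∎

## 3. The obstruction class

A *local weight* at F ∈ T⁺ is a positive weight on the walls containing F that is balanced at the ridges containing F. One exists exactly when N_F is regular. Call F *rigid* if a local weight exists and is unique up to scaling. Walls are rigid. If T is simplicial, every F ∈ T⁺ is rigid by Lemma 6(c).

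**Proposition 8.**

(a) Suppose every F ∈ T⁺ is rigid. Then there is a canonical class o(Σ) ∈ H¹(T⁺) that vanishes exactly when Σ is regular. In that case the positive balanced weights form an open orthant of dimension γ(T).

(b) If dim T ≤ 2 and β(T) = 0, then Σ is regular.

*Proof.* (a) Choose a local weight ω^F for each F ∈ T⁺. For E ⊃ F, rigidity of E gives a real number θ(E,F) such that

ω^F = e^{θ(E,F)} ω^E on the walls containing E.  (1)

These numbers add along chains, so θ is a 1-cocycle on the order complex of T⁺. Rescaling the ω^F changes θ by an arbitrary coboundary. Set o(Σ) = [θ].

This class vanishes exactly when the local weights can be scaled to agree under restriction. That is the same as the existence of a positive balanced weight, so Lemma 5 applies.

Given one positive balanced weight, any other is a multiple of it on the walls containing F, for each F. The multiplier is constant on each component of T⁺. Conversely, any choice of positive multipliers on the components preserves balance. There are γ(T) components by Lemma 7.

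(b) The oriented wall normals around a ridge positively span a plane, so each ridge has a local weight. Choose one for each ridge and each wall. Equation (1) only needs E to be rigid, and here E ⊋ F forces E to be a wall. So θ is again defined. It is a coboundary by Lemma 7, and the local weights glue. ∎

Together with Lemmas 5 and 7, this proves Theorem 1(1).

## 4. Every small obstruction occurs

We prove Theorem 1(2). Let Σ be regular with simplicial tight span T. Take ℓ_ij = f_i − f_j, where the f_i are the pieces of a lift.

Let θ be a small 1-cocycle on the order complex of T⁺. Thus θ(σ,τ) is defined for simplices σ ⊂ τ with |σ| ≥ 2, and

θ(σ,ρ) = θ(σ,τ) + θ(τ,ρ) for σ ⊂ τ ⊂ ρ.  (2)

**Step 1: moving the walls.** Let K^p be the space of real simplicial p-cochains of T. For p = 1, 2 define δ^p_θ : K^p → K^{p+1} by

(δ^p_θ x)(τ) = ∑_σ [τ:σ] e^{θ(σ,τ)} x(σ).

Here σ runs over the facets of τ, and [τ:σ] is the incidence sign. By (2), δ²_θ δ¹_θ = 0. Since H²(T) = 0,

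rank δ¹_θ + rank δ²_θ ≤ dim K² = rank δ¹₀ + rank δ²₀.

Neither rank can drop near θ = 0, so both are constant there. The orthogonal projection onto ker δ¹_θ therefore depends continuously on θ.

Apply this projection to each of the d+1 coefficients of the cocycle (ℓ_ij). We obtain affine functions ℓ^θ_ij = −ℓ^θ_ji with δ¹_θ ℓ^θ = 0, and ℓ^θ → ℓ as θ → 0.

Fix τ ∈ T. By (2), the cochain ij ↦ e^{θ(ij,τ)} ℓ^θ_ij is an ordinary cocycle on the simplex τ. So there are affine functions g^τ_i, for i ∈ τ, with

g^τ_i − g^τ_j = e^{θ(ij,τ)} ℓ^θ_ij.  (3)

**Step 2: the new walls define a subdivision.** For x ∈ int P put σ(x) = {i : x ∈ C_i}. For each τ ∈ T choose x_τ with σ(x_τ) = τ. Choose a polytope P′ ⊂ int P with all x_τ in its interior. Define

C′_i = {y ∈ P′ : ℓ^θ_ij(y) ≥ 0 for all edges ij of T}.

Every x ∈ P′ has a bounded open neighbourhood U_x on whose closure the following hold:

- (i) ℓ_ij > 0 for each edge ij with i ∈ σ(x) and j ∉ σ(x).
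- (ii) For each i ∉ σ(x), some ℓ_ij is negative throughout.

Cover P′ by finitely many U_x, including those of all x_τ. For small θ, conditions (i) and (ii) hold on these sets for ℓ^θ too. By (3), for y ∈ U_x ∩ P′ and σ = σ(x),

y ∈ C′_i ⇔ i ∈ σ and g^σ_i(y) = max_{j∈σ} g^σ_j(y).  (4)

So the C′_i cover P′, and {i : y ∈ C′_i} belongs to T for every y ∈ P′. In particular, two of them can meet only if ij is an edge of T.

For such an edge we claim that C′_i ∩ C′_j = C′_i ∩ {ℓ^θ_ij = 0}. The inclusion ⊂ is clear. Conversely, let y ∈ C′_i ∩ U_x with ℓ^θ_ij(y) = 0. Then i ∈ σ(x) by (ii), and j ∈ σ(x) by (i). So y ∈ C′_j by (3) and (4). Hence the C′_i meet in common faces.

At θ = 0, equality of the g^τ_i, for i ∈ τ, is a system of |τ|−1 independent affine equations with solution x_τ. For small θ the system is still independent and has a solution in U_{x_τ} ∩ int P′. By (4), τ then labels an interior face of codimension |τ|−1.

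Thus the C′_i are the cells of a subdivision Σ′ of P′ with tight span T.

**Step 3: the class.** By (3), ω^τ_ij = e^{θ(ij,τ)} is a local weight of Σ′ at τ. By (2), it restricts to e^{θ(σ,τ)} ω^σ for σ ⊂ τ. Hence o(Σ′) = [θ], which proves part 2.

For part 3, if β(T) = 0 then part 1 gives regularity. If β(T) > 0, then either the given subdivision is non-regular, or part 2 produces a non-regular one. The statement on facets follows from the dimension γ(T) in part 1. ∎

**Example 9.** Let K be any simplicial complex with vertex set {1,…,n}. Let e_σ be the indicator vector of σ, and let λ = 1 + 1/n. Subdivide P = conv{λe_σ : σ ∈ K}, with σ = ∅ allowed, by the lift max(0, x₁−1, …, x_n−1).

Write x ∈ P as a convex combination of the λe_σ. If x_j ≥ 1, the sets σ that omit j have total coefficient at most 1/(n+1). So {j : x_j ≥ 1} is a face of K.

Conversely, raising the zero coordinates of e_σ slightly gives an interior point of P. At that point exactly the functions 0 and x_j − 1, for j ∈ σ, are maximal. Hence the tight span is the cone over K.

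Its links are K and cones. So it forces a facet exactly when K is connected and H¹(K) = 0.

For n ≥ 8, let K consist of all sets of size less than m = ⌊n/2⌋ and an arbitrary family of m-sets. This gives at least 2^{binom(n,m)}/k! non-isomorphic tight spans with k = n+1 vertices that force a facet.

**Example 10.** Let P be the product of an m-gon with [0,1]. Let g(z) be convex and piecewise affine with m pieces. Let h₁,…,h_m be affine functions of (x,y) that are nonnegative only on small disjoint corners of the m-gon.

For small ε > 0, the subdivision given by max(εg, h₁,…,h_m) has as tight span the join of a path on m vertices with m points. So β = (m−1)(m−2). Already in dimension three, the number of independent obstructions can be quadratic in k = 2m.

## 5. Planar subdivisions

A *3-fan* from a vertex v to a set X consists of three paths from v to X that share only v. We use the following theorem.

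**Tutte's theorem** ([Tu]; with weights, [RG, §12.2]). Take a simple plane graph bounded by a cycle, in which every inner vertex has a 3-fan to that cycle. Draw the cycle as a strictly convex polygon and give the edges positive weights. Placing each inner vertex at the weighted average of its neighbours gives a drawing with strictly convex faces.

This form follows from the usual 3-connected one. Any 2-cut consists of two outer vertices, and one splits the polygon along their chord and uses induction.

**Lemma 11.** Let B be a 2-connected plane graph with outer cycle Y. Let y₁,…,y_p, with p ≥ 3, be vertices of Y in cyclic order, called *terminals*. Suppose every other vertex has a 3-fan to the terminals.

Then B can be drawn in any convex p-gon, with the terminals at the corners and with strictly convex inner faces. Each arc of Y from y_j to y_{j+1} is either a side of the p-gon, or bounds with that side a strictly convex *cap*. The angles of the caps at the terminals can be made arbitrarily small.

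*Proof.* Add an outer edge y_jy_{j+1} for each arc that has inner vertices. The 3-fan condition excludes parallel edges. Apply Tutte's theorem with weight M on the edges of Y and weight 1 elsewhere.

As M → ∞, each inner vertex of an arc approaches the midpoint of its two neighbours on Y. So these vertices converge to equally spaced points on the side. ∎

**Proof of Theorem 2.** The link L_i is a circle if C_i ⊂ int P, and a disjoint union of paths otherwise. If β(T) = 0, Proposition 8(b) shows that T forces regularity. Now suppose β(T) > 0.

*The graph of walls.* Shrink P slightly, so that the walls reaching the boundary end at distinct *leaves*. Let Γ be the plane graph formed by the walls. Each inner vertex lies in the interior of the convex hull of its neighbours.

It follows that each inner vertex has a 3-fan to the leaves. Otherwise, by Menger's theorem, a set X of at most two vertices cuts off a nonempty set Z of inner vertices. Then the two-dimensional polygon conv(X ∪ Z) has all its corners in X, which is impossible.

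Since Γ contains a cycle, it has a 2-connected block B. Let Y be the outer cycle of B. By the 3-fan property, B contains everything inside Y. Let y₁,…,y_p be the vertices of Y with an edge outside B. The same property gives p ≥ 3 and the hypothesis of Lemma 11.

After deleting the edges of B, the y_j lie in different components, because B is a block. Each of these components contains a leaf, again by the 3-fan property. So the annulus between Y and ∂P can be cut, without crossing an edge, into p sectors with one y_j in each. Let Γ_j consist of y_j and the part of Γ outside B in its sector.

*Redrawing.* Identify the plane with ℂ and put ζ = e^{2πi/p}. Fix 0 < η ≪ δ ≪ 1. Place y_j at ζ^j. Place the leaves of Γ_j, in order, on the circle |z| = 2 within distance η of 2e^{iδ}ζ^j.

Draw B by Lemma 11, with thin caps. If Γ_j has only one leaf, it is a single edge. Otherwise, draw it by Tutte's theorem in the thin polygon spanned by y_j and its leaves, temporarily adding any missing sides. As the new boundary, take the polygon spanned by the leaves and one more point of the circle between each two consecutive leaves.

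This drawing is isotopic to the original, and all its face angles are less than π:

- At points of the circle this is automatic.
- At inner vertices other than the y_j, it follows from Tutte's theorem.
- At y_j, the two faces adjoining Y from outside have angles close to π/2 + π/p. The other angles there come from the Tutte drawings.

So we have a subdivision with tight span T.

Every edge of Γ_j at y_j has direction close to (2e^{iδ} − 1)ζ^j. The origin lies strictly to the left of all these directed edges. The closed walk around B crosses exactly these edges, all in the same sense. By Lemma 5 the subdivision is not regular.

*Facets.* Suppose β(T) = 0. Let there be e walls and n interior vertices. Then T⁺ is a forest with e + n nodes and ∑ deg v edges. Balance imposes 2n linear equations, so the balanced weights form a space of dimension at least

e − 2n = γ(T) + ∑_v (deg v − 3).

Thus extremality requires γ(T) = 1 and all degrees equal to 3. The converse is Theorem 1. ∎

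## 6. Three-dimensional polytopes

Suppose T is a 3-polytope, and let G be its dual graph. Every wall and ridge contains the unique interior face F of codimension 3. So by Lemma 5, Σ is regular or extremal exactly when N_F is. Conversely, intersecting a complete fan with a cube gives a subdivision.

Theorem 3 is therefore a statement about complete pointed fans in ℝ³ whose rays and 2-cones form the 3-connected plane graph G.

### 6.1 Wheels suffice

Suppose all pieces of G are wheels. We use induction on the number of rays. If G is a wheel, the fan is extremal by Lemma 6(b).

Otherwise G has separating triangles. Each one either bounds a simplicial cone or fills a plane.

Consider a convex side of a separating triangle that contains a single piece. The vertices strictly inside form a path, since the piece is a wheel. Intersecting this side with a cube gives a subdivision with dim T = 2 for which T⁺ is a forest. By Proposition 8(b), the fan has a lift on this side.

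*Case 1: some separating triangle bounds a simplicial cone.* Choose a minimal such cone. It contains a single piece, so it has a lift g. Subtract a linear function so that g vanishes on the boundary of the cone, and extend g by zero.

Erasing the inside of the cone gives a smaller fan, which has a lift f by induction. Then f + εg is a lift of the original fan for all small ε > 0.

*Case 2: every separating triangle fills a plane.* There is only one, because two would share a pair of opposite rays. Call it abc, and let its plane be z = 0. The two halfspaces have lifts f₊ and f₋.

Neither lift is linear on the plane. Indeed, on either side, the linear pieces adjacent to ab and ac differ by a nonempty sum ∑ ω_ij ℓ_ij over the walls at a. All terms of this sum have the same strict sign at b.

On a complete planar fan with three rays, the convex conewise linear functions modulo linear ones form a single ray. So after scaling f₋ and adding a linear function, f₊ and f₋ agree on the plane. Glue them and add M|z|. The result is a lift for all large M.

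In both cases the free parameter shows that the fan is not extremal.

### 6.2 A graph lemma

In this subsection and the next, G is 3-connected and plane, has no separating triangle, and is not a wheel.

A *division* is a partition S ⊔ S′ of the vertices such that G[S] and G[S′] are 2-connected. These two graphs lie in disjoint discs bounded by cycles. The *cut edges* between S and S′ cross the annulus between the discs. Their ends are *terminals*. A *centre* is a vertex on at least two cut edges.

By 3-connectivity, no two vertices meet all cut edges. In particular, each side has at least three terminals.

Go around the annulus and write one letter between each two consecutive cut edges:

- U if only the end in S changes;
- W if only the end in S′ changes;
- D if both change.

Centres correspond to the maximal runs of U or of W in this cyclic word. Call the division *good* if #D + #WU ≥ 3 for one of the two directions of travel. Here #WU counts occurrences of W followed immediately by U.

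**Lemma 12.** G has a good division.

*Proof.* We begin with an extension principle.

**(E)** *If disjoint sets A and A′ induce 2-connected subgraphs, there is a division with A ⊂ S and A′ ⊂ S′ that has no centre in S∖A.*

Among disjoint supersets S ⊃ A and S′ ⊃ A′ that induce 2-connected subgraphs, maximize |S′| and then |S|. A vertex outside S ∪ S′ would have a 3-fan to this union. Two of its paths would end in the same set and could be added to it. So we have a division. If x ∈ S∖A were a centre, the pair (A, S′ ∪ {x}) would contradict maximality. This proves (E).

Dirac [Di] proved that a 3-connected graph without two disjoint cycles is a wheel, K₅, K₅ minus an edge, or K_{3,n} (n ≥ 3), possibly with edges added inside the part of size three. The only planar non-wheel in this list is K₅ minus an edge, which has a separating triangle. So G has two disjoint cycles, and divisions exist by (E).

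Suppose no division is good. Then in every word #D + #WU ≤ 2 and #D + #UW ≤ 2. If #D = 2, two vertices would meet all cut edges. Using the same observation for #D ≤ 1 leaves two types.

- **Path type.** There is one D and there are three runs. The centres form a path w u w′ of cut edges, and w, w′ are consecutive terminals on their side.
- **Square type.** There is no D and there are four runs. The centres form a cycle u w u′ w′ of cut edges.

Let a and b be two centres on the same side, say S. We need two facts.

**(F1)** *a and b are not adjacent.*

Take a third terminal x ∈ S. Its cut edge ends at a centre z that is adjacent to both a and b, and zx lies between za and zb. If ab were an edge, the triangle abz would separate x from the neighbours of z in S′.

**(F2)** *If G[S]−a and G[S]−b are forests, then G[S] is a cycle consisting of terminals.*

Each component of G[S]−{a,b} is a tree with at most one edge to a and at most one to b. All degrees in G[S] are at least 2, so a degree count shows that every vertex of this tree has degree exactly 2 in G[S]. These vertices are therefore terminals. So all of S lies on the boundary cycle. The only possible chord is ab, which (F1) excludes.

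*Path type is impossible.* Choose a division of path type with its single centre u in S and with |S| maximal. The centres w, w′ ∈ S′ are consecutive terminals and are not adjacent. By (F2), after possibly exchanging their names, G[S′]−w contains a cycle.

Apply (E) to A = S ∪ {w} and this cycle. On the side containing A, only u and w can be centres. They are adjacent, so by (F1) at most one of them is a centre. The new division thus has path type, with its single centre on a side larger than S. This is a contradiction.

*Square type is impossible.* All divisions now have square type. Choose one with |S| minimal, and let u, u′ be its centres in S. If G[S]−u contained a cycle, applying (E) to that cycle and S′ ∪ {u} would give a smaller side. The same holds for u′.

By (F1) and (F2), G[S] is a facial cycle

u x₁ … x_r u′ x′₁ … x′_s, with r, s ≥ 1.

All x_i are adjacent to one centre w, and all x′_i to the other centre w′. Apply (E) to

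{w, u, x₁,…,x_r} and {w′, u′, x′₁,…,x′_s}.

In the new division, this face has exactly two cut edges, x_r u′ and x′_s u. They are disjoint, so the word contains a D. This contradicts square type. ∎

### 6.3 Twisting a good division

Take a good division, with the appropriate direction of travel. Let u₁,…,u_p be the terminals of S in order, and consider the first cut edge at each u_i. As i goes around once, the end of this edge in S′ changes exactly #D + #WU times. So these edges have at least three different ends.

Assign distinct angles ψ(w), in cyclic order, to the terminals w of S′. Give three of those ends the angles 0, 2π/3 and 4π/3. Lift the angles to ℝ along the periodic sequence of cut edges.

Let t_i be the angle of the first cut edge at u_i. Then 0 ≤ t_{i+1} − t_i ≤ 2π/3, and every cut edge at u_i has its angle in [t_i, t_{i+1}]. Choose strictly increasing φ_i ∈ (t_i − 0.1, t_i) with φ_{i+p} = φ_i + 2π. Place the terminals at

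u_i = (cos φ_i, sin φ_i, 1),  w = (cos ψ(w), sin ψ(w), −ε).

First let ε = 0, and look at the plane z = 1. The u_i form a convex polygon. The cut edges are half-lines whose directions turn monotonically through 2π, in steps of at most 2π/3.

The outer normal of the side u_iu_{i+1} has angle (φ_i + φ_{i+1})/2. The two half-lines adjoining that side deviate from this normal by less than π/3 + 0.1 < π/2. So the half-lines cut the exterior of the polygon into convex regions. The corresponding spherical triangles and quadrilaterals are strictly convex.

This persists for small ε > 0. The vectors w then span a pointed cone that completes the fan.

Fill the top and bottom cones with G[S] and G[S′] by Lemma 11. Its hypothesis holds because G is 3-connected. Merge each cap with the adjacent face of the annulus. For thin caps all spherical angles stay below π, so we obtain a complete pointed fan with graph G.

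For every cut edge u_i w we have 0 < ψ(w) − φ_i < π. Hence, with e₃ = (0,0,1),

det(e₃, u_i, w) = sin(ψ(w) − φ_i) > 0.

Up to a common sign, the forms det(·, u_i, w) are the oriented wall functions of the closed walk around the annulus. By Lemma 5 the fan is not regular.

### 6.4 End of the proof of Theorem 3

Now let G be any 3-connected plane graph with a piece G₀ that is not a wheel. Take a non-regular fan N₀ with graph G₀. Use Tutte's theorem to draw the rest of G inside the appropriate simplicial cones of N₀.

Suppose the resulting fan had a lift f, which we may take to vanish at the origin. On each filled cone, replace f by the linear function that agrees with it on the three rays. This does not decrease f, and it leaves f unchanged on the walls of N₀. So strict convexity across those walls is preserved. We would obtain a lift of N₀, a contradiction.

Together with §6.1, this proves the first assertion. It also shows that a facet is forced exactly when G is a wheel, that is, when T is a pyramid. ∎

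The construction is stable under small changes of the rays, so the non-regular fans can be taken rational. Hence *all complete toric threefolds whose fan has graph G are projective if and only if every piece of G is a wheel.*

## 7. Proof of Theorem 4

By Lemma 6(a), F lies in k−1 or k cells.

**Case 1: F lies in C₁,…,C_{k−1} but not in C_k.** By Lemma 6(c), every nonempty τ ⊂ {1,…,k−1} labels an interior face F_τ of codimension |τ|−1.

Any other interior face E ≠ C_k has σ(E) = τ ∪ {k} for such a τ. It is a proper face of F_τ, so codim E ≥ |τ|. Lemma 6(a) gives equality. Thus T is simplicial, and

T = Δ ∪ (k ∗ L),

where Δ is the simplex on {1,…,k−1} and L = L_k. Since T is contractible, the Mayer–Vietoris sequence shows that L is acyclic.

A vertex of Δ outside L has a simplex as its link. For u ∈ L, the link in T is the union of the simplex Δ−u and the cone k ∗ lk_L(u). These meet in lk_L(u). So b₁(L_u) > 0 exactly when lk_L(u) has at least two components.

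Since L is acyclic, Mayer–Vietoris shows that this happens exactly when L−u has at least two components. Hence β(T) > 0 if and only if L has a cut vertex. Theorem 1 settles this case.

**Case 2: F lies in all cells.** Then every interior face contains F, and Σ is regular exactly when N_F is. This fan lies in ℝ^c, where c = k−2, and has c+2 maximal cones.

It is regular if c ≤ 2. By Lemma 6(b), it is also regular if some ray lies in c+1 maximal cones. So assume that c ≥ 3 and every ray lies in exactly c maximal cones. By Lemma 6(c), every element of T⁺∖{F} is rigid.

If c ≥ 4, then T⁺∖{F} is the face poset of the (c−2)-skeleton of a cell decomposition of the sphere S^{c−1}. So its first cohomology vanishes. The proof of Proposition 8(a), applied to this poset, gives a positive weight balanced at every ridge. (This subcase is Davis's theorem.)

If c = 3, the graph of N_F is cubic with five faces, so it is the graph of the triangular prism. Then T is the triangular bipyramid. The prism graph is not a wheel and has no separating triangle, so T does not force regularity by Theorem 3. ∎

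## 8. Concluding remarks

**Points in convex position.** The four classifications are unchanged if one allows only subdivisions of polytopes without new vertices. Given Σ, choose M so large that g = M − ∑|ℓ_ij| is positive on P. Cut the polytope

{(x,t) : x ∈ P, |t| ≤ g(x)}

by the cylinders C_i × ℝ. Each C_i is a union of domains of linearity of g, so no new vertices arise. The tight span and the balanced weights are those of Σ.

**What remains open.** We do not classify all tight spans that force regularity. The triangular bipyramid has β = 0 but does not force regularity, so the link criterion of Theorems 1 and 2 does not extend unchanged to arbitrary tight spans.
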